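\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\overline{\langle #1\rangle}}
\newcommand{\sig}{\mathsf{S}}
\numberwithin{equation}{section}

\title{Protected locality at any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jian and Swingle argued that a free fermion chain coupled to a Sachdev-Ye-Kitaev cluster keeps a speed limit for simple signals, although the cluster scrambles non-locally. Their evidence for the speed limit is a large-$N$ two-point function at weak or irrelevant coupling. We prove a speed limit in the same model at every coupling strength and for every Hamiltonian of the cluster. After an operation on a few sites of a thermal chain, the disorder-averaged signal is $O(vt/r+r^{-1/2})$ for any joint measurement of the cluster and all sites at distance at least $r$. Here $v$ is the velocity of the free chain. In the interacting Gibbs state, all few-body response functions obey a linear light cone up to $O(N^{-1/2})$, and at infinite temperature the limiting speed is $v$ itself. In a typical fixed sample, the protection holds against all receivers below a polynomial circuit size, even those who know the couplings. The same model generates extensive entanglement in constant time. The proofs rest on a statistical rotation symmetry and make no assumption of chaos.
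\end{abstract}

\section{Introduction}

Speed limits in quantum systems are usually derived from the locality of the Hamiltonian~\cite{LR}. Black holes suggest that there should be another source of them. Shor showed, under standard assumptions, that dynamics respecting the exterior causal structure cannot entangle the two halves of a horizon in the conjectured scrambling time~\cite{Shor}. If the horizon interacts non-locally, one has to explain why nobody can use it to send a fast message.

Jian and Swingle proposed an explanation, which they called chaos-protected locality~\cite{JS}. In their $LC$ model, a ring $L$ of $N$ free Majorana fermions is randomly coupled to a Sachdev-Ye-Kitaev (SYK) cluster $C$ of $M$ fermions. For $M\gg N$, at low energy and with an irrelevant coupling, they found that the two-point function on the ring still describes quasiparticles of bounded speed. Out-of-time order correlators (OTOCs) between distant sites instead grow in logarithmic time. They expected the picture to survive at strong coupling, and conjectured that it extends to matrix theories.

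Existing rigorous methods do not reach this effect. Bounds on operator growth in all-to-all models~\cite{Lashkari,Lucas}, including the recent thermal bounds of~\cite{MLD}, stop being informative at times of order $\log N$. Any argument that also bounds the OTOC must stop at the scrambling time, whereas a speed limit on the ring concerns times up to order $N$. Different tasks are known to have different light cones when interactions decay as a power law~\cite{Tran}, but here they do not decay at all. State-dependent light cones in a non-local model were studied in~\cite{JH}. Work on random unitaries shows that scrambling can be invisible to experiments without time reversal~\cite{SHH,SMLBH}, but it does not give a speed limit for a non-local Hamiltonian.

In this paper we prove such a speed limit for the time-independent $LC$ model. The starting point is that the distribution of the couplings is invariant under all $O(N)$ rotations of the ring fermions. Ward identities for symmetries of a disorder ensemble are a familiar tool~\cite{HF,AGRS}, and our use of nearly conserved rotations and of a Bogoliubov inequality follows the spirit of Mermin and Wagner~\cite{MW}. To pass from averages to individual samples we use the concentration and counting method of Anschuetz, Chen, Kiani and King~\cite{ACKK}. To our knowledge, the derivation of a light cone from this symmetry is new.

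Section~\ref{sec:model} defines the model and proves the speed limits. Section~\ref{sec:ent} shows that entanglement violates them. Section~\ref{sec:disc} returns to black holes and lists what remains open. Three estimates are proved in the appendices.

\subsection{Overview of the results}

After the disorder average, the coupling to $C$ singles out no basis of modes on the ring. Only the hopping term can tell two modes apart. Two wave packets of width $\ell$ and equal momentum have the same energy to within $v/\ell$, so exchanging them is nearly a symmetry until a time of order $\ell/v$. The cluster can absorb an excitation at once, but before that time the averaged dynamics cannot resolve its position. Neither $H_C$ nor the coupling strength enters this argument.

Making it precise extends the locality result of~\cite{JS} in four directions.
\begin{enumerate}
\item The receiver may make any measurement, chosen independently of the couplings, on the whole system outside the light cone, including $C$. The cluster may start in any state (Theorem~\ref{thm:signal}).
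\item In the Gibbs state of the coupled system, every few-body response function has a linear light cone. This holds at any nonzero temperature, any coupling and any ratio $M/N$, with backreaction included (Theorem~\ref{thm:gibbs}).
\item At infinite temperature, no cluster can raise the speed of few-body signals above that of the free ring (Theorem~\ref{thm:speed}).
\item For a fixed sample, ``simple'' can be enlarged from few-body to polynomial circuit size. For example, with a six-fermion coupling, $M=N$ and infinite temperature, no circuit of $o(N^3/\log N)$ gates detects a signal at $r\gg 1+vt$ (Corollary~\ref{cor}).
\end{enumerate}

\section{The $LC$ model with an arbitrary cluster}\label{sec:model}

The ring has Majorana fermions $\psi_x$, $x\in\mathbb Z_N$, with $\{\psi_x,\psi_y\}=\delta_{xy}$. The cluster has Majorana fermions $\chi_1,\dots,\chi_M$. Both $N$ and $M$ are even. The Hamiltonian is
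\begin{equation}
H=H_L+H_C+H_{LC},\qquad H_L=-\ii w\sum_x\psi_x\psi_{x+1},\qquad H_{LC}=\ii\sum_{x,I}V_{xI}\,\psi_xO_I .
\end{equation}
Here $H_C$ is any even Hermitian operator on $C$, and the $O_I$ are any odd Hermitian operators on $C$. The $V_{xI}$ are independent centered Gaussians of variance $\sigma^2$, and an overline denotes the average over them. We set
\begin{equation}
v=2w>0,\qquad \lambda^2=\sigma^2\sum_I\|O_I\|^2,\qquad B(t)=e^{\ii Ht}Be^{-\ii Ht}.
\end{equation}
The model of~\cite{JS} is the case in which $H_C$ is a $q$-body SYK Hamiltonian with coupling variance $(q-1)!J^2/M^{q-1}$ and, for an odd integer $p$ and $I=(i_1<\dots<i_p)$,
\begin{equation}\label{eq:syk}
O_I=\ii^{(p-1)/2}\chi_{i_1}\cdots\chi_{i_p},\qquad \sigma^2=(p-1)!\,V^2/M^p .
\end{equation}
In that case $\lambda\le V$.

For a complex function $f$ on the ring let $\psi(f)=\sum_xf(x)\psi_x$, so that $\|\psi(f)\|\le\|f\|$ with the Euclidean norm on the right. Then $[H_L,\psi(f)]=\psi(hf)$, where the hopping matrix $h$ has eigenvalue $\varepsilon_k=v\sin k$ on $e^{\ii kx}$. In terms of $c_k=\psi(e^{\ii kx}/\sqrt N)$,
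\begin{equation}
H_L=\sum_{0<k<\pi}\varepsilon_k\hat n_k,\qquad \hat n_k=c_kc_{-k}-\tfrac12=-\hat n_{-k}.
\end{equation}
A monomial is a product of distinct $\psi_x$. The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on the parameters named in the statement being proved.

\begin{lemma}\label{lem:sym}
For $R\in O(N)$ let $\alpha_R$ be the automorphism $\psi(f)\mapsto\psi(Rf)$, $\chi_i\mapsto\chi_i$. A disorder-averaged correlator is unchanged if $\alpha_R$ is applied to the inserted operators and to every occurrence of $H_L$, including those in the state.
\end{lemma}
\begin{proof}
The automorphism preserves traces, so it can be applied to all operators at once. It fixes the operators of $C$ and replaces the matrix $(V_{xI})$ by $RV$, which has the same distribution.
\end{proof}

\subsection{General signal: a Ward identity}

Take the initial state $\rho\propto e^{-\beta H_L}\rho_C$, where $0\le\beta<\infty$ and $\rho_C$ is any even state of the cluster, possibly pure. At time zero a sender applies a channel $\Phi$ whose Kraus operators are built from the fermions in a set $X$ of $m$ sites. At time $t\ge0$ a receiver measures an even observable $B$ with $\|B\|\le1$. None of $\rho_C$, $\Phi$ and $B$ depends on the $V_{xI}$. The signal is
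\begin{equation}
\sig=\Tr\big[(\Phi(\rho)-\rho)B(t)\big].
\end{equation}

\begin{theorem}\label{thm:signal}
Let $1\le r\le N/2$. If $B$ is any such function of the cluster fermions and of the sites at distance at least $r$ from $X$, then
\begin{equation}\label{eq:main}
|\overline{\sig}|\le K\Big(\frac{vt}{r}+\frac1{\sqrt r}\Big),
\end{equation}
where $K$ depends only on $m$ and $\beta v$.
\end{theorem}

\begin{proof}
Since $|\sig|\le2$, we may assume $r\ge10$. Write $\langle\cdot\rangle=\Tr(\rho\,\cdot)$. Subtracting a constant from $B$ leaves $\sig$ unchanged, so we may assume $\av{B(t)}=0$ and $\|B\|\le2$. Define $F(A)=\av{B(t)A}$, so that $F(1)=0$.

\emph{Reduction to monomials.} We have $\rho\psi_x=\psi(e^{-\beta h}\delta_x)\rho$, and the power series of the exponential gives
\[
\sum_ye^{|y-x|}\,|(e^{-\beta h}\delta_x)(y)|\le e^{e\beta v}.
\]
Expanding the Kraus operators in monomials therefore yields $\Phi(\rho)=\mathcal A\rho$, where $\mathcal A$ has degree at most $2m$. The absolute values of its coefficients sum to at most $K$. Monomials that reach farther than $r/2$ from $X$ contribute at most $Ke^{-r/2}$ to this sum. Since $\overline{\sig}=F(\mathcal A)$, it suffices to bound $|F(A)|$ by the right side of \eqref{eq:main} for monomials $A$ within $r/2$ of $X$. We use induction on the degree $d$, and choose the origin so that
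\[
A=\psi_0A',\qquad A'=\psi_{x_2}\cdots\psi_{x_d}.
\]

\emph{The Ward identity.} Let $\ell$ be the largest even integer not exceeding $r$, and let $\Lambda=\{x:|x|<\ell/2\}$. The receiver holds no site of $\Lambda$. A Hermitian quadratic operator $Q$ supported in $\Lambda$ thus generates rotations that fix $B$. Differentiating Lemma~\ref{lem:sym} along these rotations gives, for any operator $Y$ on the ring,
\begin{equation}\label{eq:ward}
F([Q,Y])=-\ii\int_0^t\!ds\,\av{[W(s),B(t)]\,Y}+\int_0^\beta\!d\tau\,\av{B(t)\,Y\,e^{-\tau H_L}We^{\tau H_L}},
\end{equation}
where $W=[Q,H_L]$. By linearity this also holds for non-Hermitian $Q$. We will write $A$ as a sum of such commutators with small $W$, plus a remainder.

\emph{Wave packets.} Let $\phi(x)=\sqrt{8/(3\ell)}\cos^2(\pi x/\ell)$ on $\Lambda$ and $\phi=0$ elsewhere, so that $\|\phi\|=1$. For $j\in\mathbb Z_\ell$ and $k_j=2\pi j/\ell$, define
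\begin{equation}
f_j(x)=e^{\ii k_jx}\phi(x),\qquad g_j=(h-v\sin k_j)f_j,\qquad Q_j=\psi(f_j)\psi(f_{-j}).
\end{equation}
With $a=1/(\ell\phi(0))=\sqrt{3/(8\ell)}$ we have $a\sum_jf_j=\delta_0$. Writing $f\cdot g=\sum_xf(x)g(x)$, the anticommutation relations give
\begin{align}
[Q_j,\psi(f)]&=(f_{-j}\cdot f)\,\psi(f_j)-(f_j\cdot f)\,\psi(f_{-j}),\label{eq:comm}\\
W_j=[Q_j,H_L]&=-\psi(g_j)\psi(f_{-j})-\psi(f_j)\psi(g_{-j}).
\end{align}
Put $A_j=\psi(f_j)A'$. Since $f_{-j}\cdot f_j=1$, we obtain the exact decomposition
\begin{equation}\label{eq:decomp}
A=a\sum_j[Q_j,A_j]+a\sum_j(f_j\cdot f_j)\,\psi(f_{-j})A'-a\sum_j\psi(f_j)[Q_j,A'].
\end{equation}

Each $W_j$ has norm $O(v/\ell)$. The triangle inequality would lose a factor $\sqrt\ell$ in the sum over $j$, and would only give a cone $r\sim(vt)^2$. The next lemma, proved in Appendix~\ref{app:bins}, says that different momenta add in quadrature.

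\begin{lemma}\label{lem:bins}
Fix a choice of sign, and let $Z_j$ be the product, in a fixed order, of $\psi(g_{\pm j})$, $\psi(f_{\mp j})$, $\psi(f_j)$ and $\psi_{x_2},\dots,\psi_{x_d}$. Each factor may be evolved for a real time under $H$, or for an imaginary time of modulus at most $\beta$ under $H_L$, with times independent of $j$. Then $Z=a\sum_jZ_j$ satisfies $\av{Z^\dagger Z}+\av{ZZ^\dagger}\le K(v/\ell)^2$.
\end{lemma}

Apply \eqref{eq:ward} to the first sum in \eqref{eq:decomp}. In two of the three resulting terms, $B(t)$ stands on the far left. In the third, cyclicity of the trace moves it to the far right:
\[
\langle W_j(s)B(t)A_j\rangle=\langle e^{\beta H_L}A_je^{-\beta H_L}\,W_j(s)\,B(t)\rangle .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:bins} now give
\begin{equation}
\Big|a\sum_jF([Q_j,A_j])\Big|\le K\,v(t+\beta)/\ell .
\end{equation}

\emph{The remainder.} On $\mathbb Z_\ell$ the function $\phi^2$ contains only the harmonics $0,\pm1,\pm2$. Hence $f_j\cdot f_j$ is nonzero for at most six values of $j$, and the second sum in \eqref{eq:decomp} has norm at most $6a$.

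In the third sum, consider the term in which $Q_j$ acts on $\psi_{x_l}$. By \eqref{eq:comm}, summing over $j$ replaces $\psi_0$ and $\psi_{x_l}$ in $A$ by $\psi_y$ and $\psi_z$, with coefficients
\begin{equation}
P^{l}_{yz}=\frac{\phi(x_l)\phi(y)\phi(z)}{\phi(0)}\big(\delta_{z+y\equiv x_l}-\delta_{z-y\equiv x_l}\big),
\end{equation}
where the congruences are modulo $\ell$. Every row and column of $P^l$ has at most two nonzero entries, each $O(1/\ell)$. Move $\psi_y$ and $\psi_z$ to the right end of the product. Anticommutators arise only when $y$ or $z$ is a site of $A'$, and these terms have total norm $O(1/\ell)$. The third sum is therefore
\[
\sum_{l=2}^d\pm A^{(l)}P_l+O(1/\ell),\qquad P_l=\sum_{y,z}P^l_{yz}\psi_y\psi_z ,
\]
where $A^{(l)}$ is $A$ with $\psi_0$ and $\psi_{x_l}$ removed. We have $\|P_l\|\le K$. The matrix $\langle\psi_y\psi_z\rangle$ has norm at most one, so Wick's theorem gives
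\[
\langle P_l^\dagger P_l\rangle-|\langle P_l\rangle|^2\le2\sum_{y,z}|P^l_{yz}|^2\le K/\ell .
\]
By Cauchy--Schwarz, $F(A^{(l)}P_l)=\langle P_l\rangle F(A^{(l)})+O(\ell^{-1/2})$. Altogether,
\begin{equation}
|F(A)|\le K\Big(\frac{v(t+\beta)}{\ell}+\frac1{\sqrt\ell}+\sum_{l=2}^d|F(A^{(l)})|\Big).
\end{equation}
Each $A^{(l)}$ has degree $d-2$, and $F(1)=0$, so the induction closes.
\end{proof}

\subsection{Equilibrium signal: retarded correlation functions}\label{sec:gibbs}

We turn to the quantity studied in~\cite{JS}. Now $\langle\cdot\rangle$ is the expectation in $e^{-\beta H}/\Tr e^{-\beta H}$, normalized separately in each sample. The bracket $[A,B\}$ is the anticommutator if both operators are odd and the commutator otherwise.

\begin{theorem}\label{thm:gibbs}
Let $A$ and $B$ be monomials of degree between $1$ and $m$ whose supports are at distance $r\ge1$. Put $\xi=1+v(\beta+|t|)$. Then
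\begin{equation}
\Big|\av{[A,B(t)\}}\Big|\le K\Big(e^{-\frac18\sqrt{r/\xi}}+\frac{1+\beta v+\beta\lambda}{\sqrt N}\Big),
\end{equation}
where $K$ depends only on $m$.
\end{theorem}

\begin{proof}
The correlator vanishes unless the total degree is even, say $2d$. Substitute $\psi_x=N^{-1/2}\sum_ke^{-\ii kx}c_k$ in $\av{AB(t)}$. The phase rotations $c_{\pm k}\mapsto e^{\pm\ii\theta}c_{\pm k}$ of a single mode, and the sign changes of $c_0$ and $c_\pi$, all fix $H_L$. By Lemma~\ref{lem:sym}, a term survives only if its momenta form pairs $(k_1,-k_1),\dots,(k_d,-k_d)$.

Call a list of momenta regular if they and their negatives are all distinct. There are $O(N^{d-1})$ irregular terms, each of modulus at most $N^{-d}$. Hence
\begin{equation}
\av{AB(t)}=\sum_{\mathcal P}G_{\mathcal P}+O(1/N),\qquad
G_{\mathcal P}=\frac1{N^d}\sum_{\text{regular}}e^{-\ii\sum_lk_ly_l}\,\hat G_{\mathcal P}(k_1,\dots,k_d).
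\end{equation}
Here $\mathcal P$ runs over pairings of the $2d$ fermions, and $y_l$ is the separation within pair $l$. The averaged correlator $\hat G_{\mathcal P}$ of the $c$'s does not depend on the positions, and $|\hat G_{\mathcal P}|\le1$.

Call $\mathcal P$ connecting if some pair joins $A$ to $B$. Let $A_{\rm av}$ be the average of the $N$ translates of $A$. A non-connecting $G_{\mathcal P}$ does not change when $A$ is translated. Averaging a connecting one imposes a linear constraint on its momenta and leaves $O(1/N)$. Thus
\begin{equation}\label{eq:cluster}
\av{AB(t)}=\av{A_{\rm av}B(t)}+\sum_{\mathcal P\ \text{connecting}}G_{\mathcal P}+O(1/N).
\end{equation}

In a connecting term, let the first pair join $A$ to $B$, and fix a regular list $k_2,\dots,k_d$. Put $u(k)=\hat G_{\mathcal P}(k,k_2,\dots,k_d)$ when the full list is regular. Put $u(k)=0$ at the $2d$ remaining values. Then $|G_{\mathcal P}|$ is at most the largest modulus of
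\begin{equation}\label{eq:ft}
\tilde u(y)=\frac1N\sum_ke^{-\ii ky}u(k),\qquad r\le|y|\le N/2 .
\end{equation}
Permuting a few nearby modes barely changes $H_L$, and this forces $u$ to be smooth. Appendix~\ref{app:smooth} uses this fact to prove
\begin{equation}\label{eq:smooth}
|\tilde u(y)|\le K\big(e^{-\frac18\sqrt{r/\xi}}+N^{-1/2}\big).
\end{equation}
The same steps apply to $\av{B(t)A}$, so only the terms with $A_{\rm av}$ remain. If $A$ is odd, every pairing is connecting and these terms are $O(1/N)$. If $A$ is even, Appendix~\ref{app:bog} shows that
\begin{equation}\label{eq:uniform}
\Big|\av{[A_{\rm av},B(t)]}\Big|^2\le K\,\frac{\beta v+\beta^2\lambda^2}{N}
\end{equation}
at all times. This completes the proof.
\end{proof}

The last step explains why the theorem is compatible with fast scrambling. The pairing argument only compares a correlator with its average over separations. For a response function that average is small by \eqref{eq:uniform}. For a squared commutator it measures the size of $B(t)$ and can be of order one.

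\subsection{The limiting speed: infinite temperature}

Theorems~\ref{thm:signal} and~\ref{thm:gibbs} fix the speed only up to a factor. At $\beta=0$ we can determine it. Write $\langle\cdot\rangle_0$ for the normalized trace and $\|Y\|_2^2=\langle Y^\dagger Y\rangle_0$. In this state a sender prepares a density matrix proportional to $1$ plus a combination of monomials $A$, so few-body signals are combinations of the correlators $\langle AB(t)\rangle_0$.

\begin{theorem}\label{thm:speed}
Let $A$ and $B$ be as in Theorem~\ref{thm:gibbs}, and let $\delta>0$. If $r\ge(1+\delta)v|t|$, then
\begin{equation}
\Big|\overline{\langle AB(t)\rangle_0}\Big|\le K\Big(e^{-cr}+\sqrt{\frac{1+v|t|}{N}}\Big),
\end{equation}
where $K$ and $c$ depend only on $m$ and $\delta$.
\end{theorem}

The second term vanishes throughout the range $v|t|\ll N$. The speed $v$ is that of the uncoupled ring, which belongs to the class of models considered.

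\begin{proof}
Monomials with different supports are orthogonal, and at most $m$ translates of $A$ share a support. Hence $\|A_{\rm av}\|_2\le K/\sqrt N$. By \eqref{eq:cluster}, it remains to bound $\tilde u(y)$.

Call $k$ allowed if $(k,k_2,\dots,k_d)$ is regular. For allowed $k$, let $\gamma_k(\varepsilon)$ be the correlator $u(k)$ computed with $H+(\varepsilon-\varepsilon_k)\hat n_k$ in place of $H$. It is entire in $\varepsilon$, and $|\gamma_k(\varepsilon)|\le e^{|t\operatorname{Im}\varepsilon|}$ because $\|\hat n_k\|=1/2$. Shifting the contour of the Fourier integral by $\pm\ii\mu$ gives
\begin{equation}\label{eq:band}
\gamma_k(v\sin\theta)=\sum_{z\in\mathbb Z}a_k(z)e^{\ii\theta z},\qquad |a_k(z)|\le e^{v|t|\sinh\mu-\mu|z|}\quad(\mu>0).
\end{equation}

Let $k'=k+\theta$ also be allowed, with all momenta taken in $(-\pi,\pi]$. List the allowed positive momenta from $|k|$ to $|k'|$ in order as $\kappa_0,\dots,\kappa_n$. Then $n\le N|\theta|/2\pi$, and consecutive entries differ by at most $2\pi d/N$. Apply the rotation that sends $c_{\pm k'}$ to $c_{\pm k}$ and sends $c_{\pm\kappa_{j-1}}$ to $c_{\pm\kappa_j}$ for $1\le j\le n$. It maps $H_L$ to
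\[
H_L+(\varepsilon_{k'}-\varepsilon_k)\hat n_k+D,\qquad D=\sum_{j=1}^n(\varepsilon_{\kappa_{j-1}}-\varepsilon_{\kappa_j})\,\hat n_{\kappa_j}.
\]
The $\hat n_{\kappa_j}$ are orthogonal, so $\|D\|_2\le Kv\sqrt{|\theta|/N}$. By Duhamel's formula, dropping $D$ changes the correlator by at most $2|t|\,\|D\|_2$. Lemma~\ref{lem:sym} therefore gives
\begin{equation}\label{eq:local}
|u(k+\theta)-\gamma_k(\varepsilon_{k+\theta})|\le Kv|t|\sqrt{|\theta|/N}.
\end{equation}

We combine these approximations using the Fej\'er weights
\[
\omega(\theta)=\frac1{Nb}\Big|\sum_{z=0}^{b-1}e^{\ii\theta z}\Big|^2
\]
on the momentum lattice, with an integer $1\le b\le r$. They sum to one. The bound $N\omega(\theta)\le\min\{b,\pi^2/(b\theta^2)\}$ gives $\sum_\theta\omega(\theta)\sqrt{|\theta|}\le K/\sqrt b$. Moreover, $\sum_\theta\omega(\theta)e^{\ii\theta z}$ vanishes unless $z$ is within $b$ of a multiple of $N$. Write
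\[
\tilde u(y)=\frac1N\sum_{k,\theta}\omega(\theta)\,e^{-\ii(k+\theta)y}\,u(k+\theta).
\]
Terms in which $k$ or $k+\theta$ is not allowed have total weight $O(1/N)$. Insert \eqref{eq:local} and \eqref{eq:band}. The sum over $\theta$ retains only $|z|\ge r-b$, so
\[
|\tilde u(y)|\le\frac{2\,e^{v|t|\sinh\mu-\mu(r-b)}}{1-e^{-\mu}}+\frac{Kv|t|}{\sqrt{bN}}+\frac KN .
\]
Choose $\mu>0$ with $\sinh\mu=(1+\delta/2)\mu$, and take $b=\lceil\delta r/(4+4\delta)\rceil$. The exponent is then at most $\mu-\mu\delta r/(4+4\delta)$, and $b\ge\delta v|t|/4$. The theorem follows.
\end{proof}

\subsection{Fixed disorder: the complexity of the receiver}

An actual system has one set of couplings, and a receiver could tailor the measurement to it. We now take $O_I$ and $\sigma$ from \eqref{eq:syk}, with $M\ge N$. The Hamiltonian $H_C$ is still arbitrary. Define
\begin{equation}
\nu=\begin{cases}p&\text{if the initial state is maximally mixed},\\ (p-1)/2&\text{otherwise.}\end{cases}
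\end{equation}
We use the commutation index bound of~\cite{ACKK}; see also~\cite{Linz}. It states that for fixed even $d$ and any state $\varrho$ of $n$ Majorana fermions, the sum of $|\Tr\varrho\,\Gamma|^2$ over all products $\Gamma$ of $d$ distinct Majoranas is at most $K_d\,n^{d/2}$.

\begin{theorem}\label{thm:conc}
Let $G$ be the signal $\sig$ of Theorem~\ref{thm:signal}, with $T=t$, or a correlator in Theorem~\ref{thm:gibbs} or~\ref{thm:speed}, with $T=|t|+\beta$. Then
\begin{equation}
\Pr\big(|G-\overline G|>\epsilon\big)\le4\exp\Big(-\frac{c\,\epsilon^2M^\nu}{V^2T^2}\Big),
\end{equation}
where $c$ depends only on $p$ and $m$.
\end{theorem}

\begin{proof}
Duhamel's formula gives $\partial\sig/\partial V_{xI}=\Tr(\Omega\,\ii\psi_xO_I)$, where
\[
\Omega=\ii\int_0^tds\,e^{-\ii Hs}\,[B(t),\Phi(\rho)-\rho]\,e^{\ii Hs}.
\]
This operator does not depend on $(x,I)$ and has trace norm at most $4t$. For a Gibbs correlator $\langle Y\rangle$ there is a real-time term of the same kind. The variation of the Gibbs state $\rho$ adds the term $-\beta\int_0^1ds\,\rho^{1-s}(Y-\langle Y\rangle)\rho^s$, whose trace norm is at most $2\beta\|Y\|$ by H\"older's inequality.

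In each case $\Omega$ is a combination of four states with coefficients $O(T)$. The quoted bound with $d=p+1$ gives $\|\nabla G\|^2\le KT^2M^{(p+1)/2}$. If the initial state is maximally mixed, then $\Tr(\Omega\,\cdot)=\langle\Omega'\,\cdot\rangle_0$ with $\|\Omega'\|\le KT$. The operators $\psi_xO_I$ are orthogonal, so Bessel's inequality gives $\|\nabla G\|^2\le KT^2$.

Thus $G$ is Lipschitz in the standard Gaussians $V_{xI}/\sigma$, with constant $KVTM^{-\nu/2}$. Gaussian concentration for its real and imaginary parts proves the claim.
\end{proof}

At infinite temperature this establishes to all orders the $M^{-p/2}$ suppression that was estimated from one diagram in~\cite{JS}. For $M=N$ and $p\ge5$, the fluctuations vanish at any fixed nonzero temperature for all $t=o(N)$.

Say that a receiver has complexity $\mathcal G$ if it applies at most $\mathcal G$ gates from a fixed finite set of few-fermion gates and then reads one bit. The gates may act on ancillas, on all of $C$, and on all sites at distance at least $r$ from $X$.

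\begin{corollary}\label{cor}
Fix $\rho$, $\Phi$, $t$ and $r$ as in Theorem~\ref{thm:signal}. With probability at least $1-e^{-\mathcal G}$ over the couplings, every receiver of complexity $\mathcal G$ has
\begin{equation}
|\sig|\le K\Big(\frac{vt}r+\frac1{\sqrt r}+Vt\sqrt{\frac{\mathcal G\log(\mathcal GM)}{M^\nu}}\Big).
\end{equation}
The constant depends only on $m$, $p$, $\beta v$ and the gate set.
\end{corollary}
\begin{proof}
There are at most $\exp[K\mathcal G\log(\mathcal GM)]$ such circuits, and each defines an observable $B$ allowed in Theorem~\ref{thm:signal}. Apply that theorem, Theorem~\ref{thm:conc} and a union bound.
\end{proof}

The bound holds for all circuits at once, so the receiver may choose one after learning the couplings. For $M=N$, fixed $V/v$ and $t\le N/v$, the last term is small whenever $\mathcal G\ll N^{\nu-2}/\log N$. Any prescribed polynomial complexity is excluded by taking a large enough constant $p$.

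\section{Entanglement growth after a quench}\label{sec:ent}

We now check that entanglement in the same model obeys no such speed limit. As in~\cite{JS}, we pair every fermion with a partner in an EPR state. We then evolve the original fermions with $H$. The numerical study in~\cite{JS} placed all of $C$ on one side of the cut. We allow $C$ to be divided in any way, which covers every attempt to assign the $\chi_i$ positions along the ring.

\begin{theorem}\label{thm:ent}
Take the SYK case with $V>0$ and with $M=N$ large and divisible by four. Let $\mathcal R$ consist of a contiguous half of the ring, any even number of the $\chi_i$, and the partners of these fermions. There are $c,t_0>0$, depending only on $p,q,J,V,w$, such that the von Neumann entropy averaged over all couplings satisfies
\begin{equation}
\overline{S_{\mathcal R}(t)}\ge cNt^4\qquad(0\le t\le t_0).
\end{equation}
\end{theorem}

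For comparison, bounded local interactions on a ring give $S_{\mathcal R}(t)=O(t)$, independently of $N$~\cite{AMV}.

\begin{proof}
The total state is pure, so we may assume that the complement of $\mathcal R$ contains a set $\mathcal D$ of at least $N/2$ cluster fermions. Divide the sites of $\mathcal R$ into $N/4$ adjacent pairs, and measure $Z_x=2\ii\psi_x\psi_{x+1}$ on each pair at time $t$. The outcomes are independent fair bits. The entropy $S_{\mathcal R}$ is at least their Holevo information with the partners of $\mathcal D$. By independence and strong subadditivity, this is at least the sum of the Holevo informations of the single bits.

Let $Y_x$ be the orthogonal projection of $Z_x(t)$ onto operators supported in $\mathcal D$. Given the outcome $Z_x=\pm1$, the state of the partners is proportional to the transpose of $1\pm Y_x$. Therefore
\begin{equation}\label{eq:holevo}
S_{\mathcal R}\ge\sum_x\frac12\sum_\pm\big\langle(1\pm Y_x)\log(1\pm Y_x)\big\rangle_0\ge\frac12\sum_x\|Y_x\|_2^2 .
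\end{equation}

Put $\Gamma_x=\ii[H_{LC},\psi_x]=\sum_IV_{xI}O_I$. Expand $Z_x(t)$ to second order in $t$, and keep only products of exactly $2p$ fermions from $\mathcal D$. These come from $2\ii t^2\Gamma_x\Gamma_{x+1}$ alone. Every other term contains either a ring fermion or an anticommutator $\{\Gamma_x,\Gamma_{x+1}\}$, which has degree below $2p$. The retained part has mean square norm
\[
4t^4\sigma^4\,2^{-2p}\binom{|\mathcal D|}{p}\binom{|\mathcal D|-p}{p}\ge ct^4 .
\]

The Taylor remainder has $2$-norm at most $t^3\|\mathrm{ad}_H^3Z_x\|_2/6$, where $\mathrm{ad}_H=[H,\cdot]$. To bound it, expand $\overline{\langle Z_x\,\mathrm{ad}_H^6Z_x\rangle_0}$ in Wick contractions of the couplings. At its first appearance in a nonzero nested commutator, each term of $H$ must share a fermion with a product of bounded degree. The variances of the random terms containing any given fermion sum to at most $K$, and at most two hopping terms contain it. Hence $\overline{\|\mathrm{ad}_H^3Z_x\|_2^2}\le K$. It follows that $\big(\overline{\|Y_x\|_2^2}\big)^{1/2}\ge ct^2-Kt^3$, and \eqref{eq:holevo} gives the result.
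\end{proof}

The proof also shows that Corollary~\ref{cor} needs a restriction on the receiver. Start from the maximally mixed state and let the sender set $Z_x=1$. A receiver who measures the projection of $Z_x(-t_0)$ onto $\mathcal D$ obtains a signal equal to its squared $2$-norm. By the same estimate, the mean of this signal is bounded below independently of $N$ and $r$. The information therefore reaches the receiver in constant time, but it cannot be read without a large circuit adapted to the couplings.

\section{Discussion}\label{sec:disc}

In the black hole interpretation of~\cite{JS}, the ring represents the thermal atmosphere and the cluster represents the stretched horizon. Within this model, exterior causality for simple signals places no condition on the horizon dynamics. The horizon can be strongly coupled, can start in a pure state, and can scramble arbitrarily fast. The bounds do not depend on $H_C$, so they hold uniformly for finite-dimensional truncations of matrix theories. This proves the locality statement conjectured in~\cite{JS} for such theories, provided their coupling to the ring is Gaussian.

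Several questions remain open. We have not proved the logarithmic scrambling time of the $LC$ model, for which the evidence is still the large-$N$ analysis of~\cite{JS}. The sharp speed is established only at infinite temperature. The constants grow with the number of sites that the sender controls, the bounds deteriorate as the temperature goes to zero, and we have treated only one round of communication. Finally, the symmetry argument uses a free ring and a random coupling. A real horizon has no disorder, and chaos may be what makes its couplings behave like a typical sample.

\appendix

\section{Orthogonality of momentum bins}\label{app:bins}

We prove Lemma~\ref{lem:bins}. Assign each lattice momentum to the nearest $k_b=2\pi b/\ell$, breaking ties toward smaller $|k_b|$. Let $\Pi_b$ project onto the momenta in bin $b$. Negation maps bin $b$ to bin $-b$, and each bin contains at most $2N/\ell$ momenta.

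Changing the sign of all modes in the bins $\pm b$ is a real orthogonal map that fixes $H_L$. By Lemma~\ref{lem:sym}, an averaged correlator of fermions, each supported in a single bin, vanishes unless they can be matched in pairs whose bins agree up to sign. Imaginary time evolution under $H_L$ preserves the bins and multiplies the norm of a wave function by at most $e^{\beta v}$.

The third finite difference of $\phi$ has absolute sum $O(\ell^{-5/2})$. Summing by parts gives
\[
\Big|\sum_x\phi(x)e^{-\ii\theta x}\Big|\le\frac{K\sqrt\ell}{(1+\ell|\theta|)^3}\qquad(|\theta|\le\pi).
\]
For $|n|\le\ell/2$ it follows that
\begin{equation}
\|\Pi_{j+n}f_j\|\le\frac K{(1+|n|)^3},\qquad
\|\Pi_{j+n}g_j\|\le\frac{Kv/\ell}{(1+|n|)^2},\qquad
\|\Pi_b\delta_x\|\le\sqrt{2/\ell}.
\end{equation}

Decompose every factor of $Z$ into bins, and write $Z=\sum_{\mathbf n}Z_{\mathbf n}$, where $\mathbf n=(n_1,n_2,n_3)$ lists the offsets of the three wave packets from their central bins. Each $Z_{\mathbf n}$ is a sum over $d$ variables in $\mathbb Z_\ell$, namely $j$ and the bins of $\psi_{x_2},\dots,\psi_{x_d}$. Including the factor $a$, each of its terms has norm at most
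\[
K\,\frac v\ell\,\ell^{-d/2}\,s_{\mathbf n},\qquad s_{\mathbf n}=\prod_{i=1}^3(1+|n_i|)^{-2}.
\]

The expansion of $\av{Z_{\mathbf n}^\dagger Z_{\mathbf n}}$ has $2d$ variables, and each labels either one or three fermions. These numbers are odd, so every matching ties each variable to a different variable. Such a tie determines one variable from the other up to two choices. The resulting graph on the $2d$ variables has at most $d$ components, so at most $K\ell^d$ terms survive. Hence
\[
\av{Z_{\mathbf n}^\dagger Z_{\mathbf n}}\le K(v/\ell)^2s_{\mathbf n}^2 .
\]
Since $\sum_{\mathbf n}s_{\mathbf n}\le K$, the triangle inequality for the seminorm $\big(\av{Z^\dagger Z}\big)^{1/2}$ gives the claim. The proof for $ZZ^\dagger$ is the same.

\section{Smoothness in momentum}\label{app:smooth}

We prove \eqref{eq:smooth}. Set
\[
\eta=\frac{2\pi}N\Big\lfloor\frac N{2|y|}\Big\rfloor,\qquad
n=\Big\lfloor\min\Big\{\sqrt{\frac r{32\pi\xi}},\ \frac14\log_2N\Big\}\Big\rfloor .
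\]
If $n=0$ the claim follows from $|\tilde u|\le1$, so assume $n\ge1$. Since $\pi/2<\eta|y|\le\pi$, we have $|e^{\ii\eta y}-1|\ge1$. With $\Delta u(k)=u(k+\eta)-u(k)$, summation by parts in \eqref{eq:ft} gives
\begin{equation}\label{eq:parts}
|\tilde u(y)|\le\frac1N\sum_k|\Delta^nu(k)| .
\end{equation}
Put $\kappa_j=k+j\eta$. The list $(\kappa_0,\dots,\kappa_n,k_2,\dots,k_d)$ is regular for all but $O(n)$ values of $k$. The exceptions contribute at most $Kn2^n/N\le KN^{-1/2}$ to \eqref{eq:parts}.

Fix any other $k$. Let $\Psi(z_0,\dots,z_n)$ be the correlator $u(k)$ computed with the energy of mode $\kappa_j$ changed to $v\sin z_j$ for each $j$, in both the state and the evolution. Permutations of these modes belong to $O(N)$. Lemma~\ref{lem:sym} shows that $\Psi$ is symmetric in $z_1,\dots,z_n$ and that
\begin{equation}
u(\kappa_j)=\Psi(z^{(j)}),
\end{equation}
where $z^{(j)}$ is $(\kappa_0,\dots,\kappa_n)$ with entries $0$ and $j$ exchanged.

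Next we bound $\Psi$ on the complex ball $\sum_j|z_j-k|\le1/(4\xi)$. There the Hamiltonian is $H'+E$, where $H'$ is its Hermitian value at the center and $(\beta+|t|)\|E\|\le1/4$. The Dyson series and H\"older's inequality give
\[
\|e^{-\beta(H'+E)}-e^{-\beta H'}\|_1\le(e^{\beta\|E\|}-1)\Tr e^{-\beta H'},\qquad
\|e^{\pm\ii t(H'+E)}\|\le e^{|t|\|E\|},
\]
with $\|\cdot\|_1$ the trace norm. So the partition function has no zero on the ball in any sample. Thus $\Psi$ is analytic there, and $|\Psi|\le e^{1/2}/(2-e^{1/4})<3$.

Each $z^{(j)}$ lies at distance $\eta n(n+1)/2\le\pi n^2/r\le1/(32\xi)$ from the center, which is at most one eighth of the radius. Let $\Psi_n$ be the Taylor polynomial of total degree $n-1$ at the center. Cauchy's estimate on the complex line through the center and $z^{(j)}$ gives
\[
|\Psi(z^{(j)})-\Psi_n(z^{(j)})|\le4\cdot8^{-n}.
\]

The polynomial $\Psi_n$ is symmetric in $z_1,\dots,z_n$. It is therefore a polynomial in $z_0$ and the power sums $\sum_{i\ge1}z_i^l$, of weighted degree at most $n-1$. At $z^{(j)}$ we have $z_0=\kappa_j$, and the power sums equal $\sum_{i=0}^n\kappa_i^l-\kappa_j^l$. Hence $\Psi_n(z^{(j)})$ is a polynomial in $j$ of degree at most $n-1$, and its $n$th difference vanishes. We conclude that
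\[
|\Delta^nu(k)|\le2^n\cdot4\cdot8^{-n}=4^{1-n}.
\]
Since $\log4/\sqrt{32\pi}>1/8$, inserting this in \eqref{eq:parts} proves \eqref{eq:smooth}.

\section{Response to a uniform source}\label{app:bog}

We prove \eqref{eq:uniform}. Multiply $A$ by a phase so that $Y=A_{\rm av}$ is Hermitian. Let $E_i$ and $p_i$ be the energies and Gibbs weights of one sample. Cauchy--Schwarz gives the Bogoliubov-type inequality
\begin{equation}\label{eq:bog}
|\langle[Y,B(t)]\rangle|^2\le2\|B\|^2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}|Y_{ij}|^2\le\beta\|B\|^2\,\langle[Y,[H,Y]]\rangle .
\end{equation}
The second step uses $|p_i-p_j|/(p_i+p_j)\le\beta|E_i-E_j|/2$.

Because $Y$ is even, it commutes with $H_C$ and with every $O_I$. Each site lies in at most $m$ translates of $A$. Hence both $[Y,[\psi_x\psi_{x+1},Y]]$ and $D_x=[Y,[\psi_x,Y]]$ have norm at most $K/N^2$. The hopping term thus contributes at most $Kv/N$ to the double commutator.

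The coupling contributes $\ii\sum_{x,I}V_{xI}\langle D_xO_I\rangle$. Gaussian integration by parts, with the bound on the variation of the Gibbs state used in Theorem~\ref{thm:conc}, gives
\[
\Big|\overline{V_{xI}\langle D_xO_I\rangle}\Big|=\sigma^2\Big|\overline{\partial_{V_{xI}}\langle D_xO_I\rangle}\Big|\le2\beta\sigma^2\|D_x\|\,\|O_I\|^2 .
\]
The sum over $x$ and $I$ is at most $K\beta\lambda^2/N$. Averaging \eqref{eq:bog} and applying Jensen's inequality proves \eqref{eq:uniform}.

\end{document}
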